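\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{microtype}

\DeclareMathOperator{\Cayley}{Cay}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\jj}{\mathbf j}
\newcommand{\ee}{\mathbf e}
\newcommand{\ww}{\mathbf w}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\tp}{^{\mathsf T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}{Question}

\title{Graph Spectra up to Integer Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 15B36 (primary), 05C25, 11R80 (secondary)}
\keywords{Integral graphs, inverse eigenvalue problem, totally real algebraic integers, Cayley graphs}

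\begin{document}

\begin{abstract}
We determine the spectra of finite simple graphs up to the addition of integer eigenvalues. A monic integer polynomial $f$ is, up to linear factors, the characteristic polynomial of a graph if and only if its roots are real and every non-linear irreducible factor of $f$ modulo $2$ has even multiplicity. The graph can be taken connected, and the added integers can be kept outside any given bounded interval. In particular, every totally real algebraic integer is an eigenvalue of a graph whose other eigenvalues are its conjugates and integers. This sharpens Estes's solution of a problem of Hoffman. We also show that every totally real Galois number field is generated by the eigenvalues of a Cayley graph.
\end{abstract}
\maketitle

\section{Introduction}

A graph is \emph{integral} when the characteristic polynomial of its adjacency matrix splits into linear factors over $\ZZ$. Harary and Schwenk \cite{HS} asked which graphs have this property, and complete answers are known only in special classes. For example, Ahmady, Bell and Mohar \cite{ABM}, and independently Abdollahi and Jazaeri \cite{AJ}, found the finite groups all of whose Cayley graphs are integral. On the constructive side, Csikv\'ari \cite{Cs} showed that every finite set of positive integers is the set of positive eigenvalues of a tree.

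The companion problem is to describe the ways in which a graph can fail to be integral. Deleting the linear factors from the characteristic polynomial of a graph leaves a polynomial with no rational root, which we call the \emph{non-integral part} of the graph. The integral graphs are those with non-integral part $1$. M\"onius, Steuding and Stumpf \cite{MSS} measured the failure of integrality by the splitting field of this polynomial, and M\"onius \cite{Mo} studied the fields that arise from circulant graphs.

The older question of which individual numbers are eigenvalues of graphs goes back to Hoffman \cite{Ho}. Estes \cite{Es} proved that every totally real algebraic integer is one. Bass, Estes and Guralnick \cite{BEG} showed that the graph can be taken regular, and Salez \cite{Sa} showed that it can be taken to be a tree. These theorems produce a prescribed \emph{divisor} of a characteristic polynomial, and they leave the cofactor uncontrolled. To our knowledge it was not known, for a general totally real algebraic integer, whether some graph has its conjugates as the only irrational eigenvalues.

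Our main result is Theorem \ref{thm:main}, which lists all possible non-integral parts. Apart from the reality of the roots there is exactly one obstruction, a congruence modulo $2$. The theorem also allows any finite part of the integer spectrum to be prescribed. Thus every finite multiset of integers in $[-T,T]$ is the entire spectrum, within that interval, of a connected integral graph. The proof starts from Theorem \ref{thm:matrix}, a statement about symmetric integer matrices which shows that a disproved conjecture of Estes and Guralnick becomes true when one linear factor is allowed. The same statement leads to Theorem \ref{thm:cayley}, from which we determine the splitting fields of Cayley graphs.

All graphs below are finite and undirected, with no loops or multiple edges.

\section{Equitable partitions and eigenvalues of graphs}

We collect some notation and standard facts, for which \cite{BH} is a general reference. We write $\phi_M(x)=\det(xI-M)$ for a square matrix $M$, and $\phi_X$ for the characteristic polynomial of the adjacency matrix $A_X$ of a graph $X$. The all-ones vector is $\jj$. A polynomial is \emph{real-rooted} if it is monic, has integer coefficients, and has only real roots. It is \emph{separable} if its roots are distinct. Throughout, $T$ is a positive integer. A monic polynomial is \emph{$T$-remote} if all its roots are integers of absolute value greater than $T$.

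Let $X$ be $k$-regular on $t$ vertices. The eigenvalues of $A_X$ on $\jj^\perp$ are the \emph{non-principal} eigenvalues of $X$. Complementation replaces each such eigenvalue $\lambda$ by $-1-\lambda$. Hence the complement of a regular integral graph is integral, and every non-principal eigenvalue satisfies
\begin{equation}\label{eq:nonprincipal}
|\lambda|\le \min\{k,\,t-k\}.
\end{equation}

Suppose that the vertices of a graph $Y$ are partitioned into cells $V_e$, that each cell induces a regular graph, and that two distinct cells are either completely joined or have no edges between them. Let $Q_{ee'}$ be the number of neighbours in $V_{e'}$ of a vertex of $V_e$. On vectors that are constant on cells, $A_Y$ acts as the \emph{quotient matrix} $Q$. On vectors that are supported on one cell and sum to zero, it acts as the adjacency matrix of that cell. So the spectrum of $Y$ consists of the eigenvalues of $Q$ and the non-principal eigenvalues of the cells.

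Next let $Y$ be any graph, and let $H_1,\dots,H_m$ be further graphs. Suppose that each $H_i$ has a set of \emph{marked} vertices, with characteristic vector $\mathbf s_i$, and that a set $e_i\subseteq V(Y)$ is given, with characteristic vector $\zz_{e_i}$. Form $X$ from the disjoint union of all these graphs by joining each marked vertex of $H_i$ to each vertex of $e_i$. Taking a Schur complement gives
\begin{equation}\label{eq:schur}
\phi_X(x)=\prod_{i=1}^m\phi_{H_i}(x)\cdot
\det\Bigl(xI-A_Y-\sum_{i=1}^m r_i(x)\,\zz_{e_i}\zz_{e_i}\tp\Bigr),
\end{equation}
where $r_i(x)=\mathbf s_i\tp(xI-A_{H_i})^{-1}\mathbf s_i$.

Let $\mathcal E_n$ be the family of subsets of $\{1,\dots,n\}$ of size $1$ or $2$. Every symmetric $n\times n$ matrix $C$ can be written as
\begin{equation}\label{eq:pairs}
C=\sum_{e\in\mathcal E_n}t_e(C)\,\zz_e\zz_e\tp,\qquad
t_{\{i,j\}}(C)=C_{ij},\quad t_{\{i\}}(C)=C_{ii}-\sum_{j\ne i}C_{ij}.
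\end{equation}
We call $C$ \emph{dominant} if every $t_e(C)$ is positive. The dominant matrices form an open cone in the space of symmetric matrices.

For an inverse-closed subset $S$ of a finite group $\Gamma$ with $1\notin S$, the Cayley graph $\Cayley(\Gamma,S)$ has adjacency matrix $\sum_{s\in S}\rho_{\rm reg}(s)$, where $\rho_{\rm reg}$ is the regular representation. Its set of eigenvalues is therefore the union of the sets of eigenvalues of the matrices $\rho(S)=\sum_{s\in S}\rho(s)$, as $\rho$ runs over the irreducible complex representations of $\Gamma$; see \cite{DS}.

We need two supplies of regular integral graphs. Existence questions like the first are also treated by induction in \cite{JPV}.

\begin{lem}\label{lem:regular}
Let $0\le k<t$, with $kt$ even and $t\ne 2k+1$. Then there is a $k$-regular integral graph on $t$ vertices.
\end{lem}

\begin{proof}
We use induction on $t$. The hypotheses and the conclusion are unchanged when $k$ is replaced by $t-1-k$, so we may assume that $t\ge 2k+2$. If $t=2k+2$, take two copies of $K_{k+1}$. Now let $t\ge 2k+3$. If $t-k-1$ is even, take the disjoint union of $K_{k+1}$ and a graph on $t-k-1$ vertices given by the induction. Otherwise $t$ and $k$ are both even and $t\ge 2k+4$. In this case the induction provides graphs on $k+2$ and $t-k-2$ vertices, and we take their disjoint union.
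\end{proof}

\begin{lem}\label{lem:gap}
For every $T$ there are arbitrarily large integers $a$ with the following property. For $k\in\{a,2a\}$ and all sufficiently large $t$, there is a $k$-regular graph on $t$ vertices whose characteristic polynomial is $T$-remote.
\end{lem}

\begin{proof}
Choose $q>3(T+1)$ with $q\equiv5\pmod 6$. Then $q^2-1$ and $q(q+2)$ are coprime. Let $a$ be any positive multiple of $q^2-1$ with $a\equiv T+1\pmod{q(q+2)}$.

For $q'\in\{q,q+2\}$, the Cartesian product of $k/(q'-1)$ copies of $K_{q'}$ is $k$-regular. Its eigenvalues are integers congruent to $k$ modulo $q'$. The residue of $k$ is $T+1$ or $2T+2$, which lies strictly between $T$ and $q'-T$, so no eigenvalue lies in $[-T,T]$. These two graphs have coprime orders. Hence every large $t$ is the order of a disjoint union of copies of them.
\end{proof}

\section{Symmetric integer matrices}

Estes and Guralnick \cite{EG} conjectured that every separable real-rooted polynomial is the minimal polynomial of a symmetric integer matrix. Dobrowolski \cite{Do} found counterexamples. Part (i) of the following theorem implies that one additional linear factor always suffices. Parts (ii) and (iii) are needed for the passage to graphs.

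\begin{thm}\label{thm:matrix}
Let $f$ be real-rooted of degree $d\ge1$. For every $T$ there are integers $c>T$ and $n>d$ and a symmetric integer $n\times n$ matrix $M$ such that:
\begin{enumerate}
\item[\rm (i)] $\phi_M(x)=f(x)(x-c)^{n-d}$;
\item[\rm (ii)] $M\ww=c\ww$ for a positive integer vector $\ww$ with $\min_i w_i\ge\frac9{10}\max_i w_i$;
\item[\rm (iii)] if $f$ is a square modulo $2$, then $M\jj\equiv c\jj\pmod 2$.
\end{enumerate}
\end{thm}

Following Krakowski \cite{Kr}, Bender \cite{Be} and Estes \cite{Es}, we regard multiplication by a root of $f$ as a self-adjoint operator for a trace form. We choose the form so that this operator acts as a scalar on the cokernel of the Gram matrix.

To be precise, call a pair $(G,\Theta)$ of square integer matrices of equal size \emph{tame} if $G$ is symmetric and non-singular, $G\Theta$ is symmetric, and
\begin{equation}\label{eq:tame}
(\Theta-cI)G^{-1}\ \text{ is an integer matrix}
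\end{equation}
for some integer $c$. In \eqref{eq:tame}, $c$ may be changed by any multiple of $\det G$. By the Chinese remainder theorem, a direct sum of tame pairs whose matrices $G$ have pairwise coprime determinants is tame.

\begin{lem}\label{lem:twist}
Let $(G,\Theta)$ be tame, let $v\ge2$ be a multiple of $\det G$, and let $u$ be coprime to $v$. Put $P=uI+v\Theta$. Then $\det P$ is coprime to $v$, and $(GP,\Theta)$ is tame.
\end{lem}

\begin{proof}
Modulo $v$, the number $\det P$ is a power of $u$, so it is coprime to $v$ and non-zero. Since $G\Theta=\Theta\tp G$, the product of $G$ with any polynomial in $\Theta$ is symmetric. This applies to $GP$ and $GP\Theta$.

Choose $c$ satisfying \eqref{eq:tame} and also $u+vc\equiv0\pmod{\det P}$. Let $W=(\Theta-cI)P^{-1}$. Both $(\det P)W$ and $vW=I-(u+vc)P^{-1}$ are integer matrices, and hence so is $W$. Now
\[
(\Theta-cI)(GP)^{-1}=WG^{-1}=P^{-1}\cdot(\Theta-cI)G^{-1}.
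\]
This matrix becomes an integer matrix when multiplied by either of the coprime numbers $\det G$ and $\det P$. So it is an integer matrix.
\end{proof}

\begin{lem}\label{lem:separable}
Let $h$ be a separable real-rooted polynomial of positive degree, and let $m$ be a positive integer. There is a tame pair $(G,\Theta)$ such that $G$ is positive definite, $\det G$ is coprime to $m$, and $\phi_\Theta=h$. If $h$ is a square modulo $2$, then $G$ can be taken to have even diagonal.
\end{lem}

\begin{proof}
Let $\theta_1<\dots<\theta_d$ be the roots of $h$. Let $\Theta$ be the matrix of multiplication by $x$ on $\ZZ[x]/(h)$ in the basis $1,x,\dots,x^{d-1}$. For a polynomial $g$, let $\tau(g)$ be the coefficient of $x^{d-1}$ in the remainder of $g$ modulo $h$. Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
\tau(g)=\sum_{j=1}^d\frac{g(\theta_j)}{h'(\theta_j)}.
\end{equation}
Put $G_0=(\tau(x^{i+j}))_{0\le i,j<d}$. This matrix has ones on the antidiagonal and zeros above it, so $\det G_0=\pm1$. For any polynomial $\alpha$, the matrix $G_0\,\alpha(\Theta)$ is the Gram matrix of the symmetric form $(g_1,g_2)\mapsto\tau(\alpha g_1g_2)$. In particular, $(G_0,\Theta)$ is tame.

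For $i=1,\dots,d-1$ in turn, put $N=2m|\det G_{i-1}|$. Choose a large power $v_i$ of $N$ and an integer $u_i\equiv1\pmod N$ with $\theta_i<-u_i/v_i<\theta_{i+1}$. Set $G_i=G_{i-1}(u_iI+v_i\Theta)$. By Lemma \ref{lem:twist}, the final matrix $G=G_{d-1}$ forms a tame pair with $\Theta$, and $\det G$ is coprime to $m$.

We have $G=G_0\,\alpha(\Theta)$ with $\alpha=\prod_i(u_i+v_ix)$. Both $\alpha(\theta_j)$ and $h'(\theta_j)$ have sign $(-1)^{d-j}$. So \eqref{eq:lagrange} shows that $G$ is positive definite.

Suppose that $h$ is a square modulo $2$. Then $d$ is even and, modulo $2$, $h$ is a polynomial in $x^2$. The same is then true of the remainder of each $x^{2i}$, so $\tau(x^{2i})$ is even. Thus $G_0$ has even diagonal. So does $G$, because $G\equiv G_0\pmod2$.
\end{proof}

\begin{lem}\label{lem:pair}
For every real-rooted $f$ of positive degree there is a tame pair $(G,\Theta)$ with $G$ positive definite and $\phi_\Theta=f$. If $f$ is a square modulo $2$, then $G$ can be taken to have even diagonal.
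\end{lem}

\begin{proof}
Write $f=f_0h_1^2\cdots h_k^2$, where $f_0$ is separable (possibly $1$) and the $h_i$ are monic and irreducible. If $f$ is a square modulo $2$, then so is $f_0$, and Lemma \ref{lem:separable} deals with this factor. We may take direct sums of pairs with coprime determinants. It therefore suffices, given $h=h_i$ and a positive integer $m$, to construct a tame pair for $h^2$ whose first matrix is positive definite, has even diagonal, and has determinant coprime to $m$.

Take $(G,\Theta)$ from Lemma \ref{lem:separable} for $h$ and $m$. Let $v=4m\det G$, and choose $u\equiv-1\pmod v$ so large that $GP$ is positive definite, where $P=uI+v\Theta$. All entries of $R=(P+I)/2$ are even integers. Put
\[
\widetilde G=\begin{pmatrix}2G&G\\G&GR\end{pmatrix},\qquad
\widetilde\Theta=\begin{pmatrix}\Theta&0\\0&\Theta\end{pmatrix}.
\]
Both $\widetilde G$ and $\widetilde G\widetilde\Theta$ are symmetric, and $\widetilde G$ has even diagonal. The Schur complement of $2G$ is $GP/2$. Hence $\widetilde G$ is positive definite, and its determinant $(\det G)^2\det P$ is coprime to $m$. Finally, for every integer $c$,
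\[
(\widetilde\Theta-cI)\widetilde G^{-1}=
\begin{pmatrix}R&-I\\-I&2I\end{pmatrix}
\begin{pmatrix}(\Theta-cI)(GP)^{-1}&0\\0&(\Theta-cI)(GP)^{-1}\end{pmatrix}.
\]
By Lemma \ref{lem:twist}, this is an integer matrix for a suitable $c$.
\end{proof}

The last ingredient embeds a rescaled form in a standard lattice $\ZZ^n$, with each coordinate repeated many times.

\begin{lem}\label{lem:squares}
Let $G$ and $H$ be symmetric integer matrices of equal size, with $G$ positive definite. For every sufficiently large integer $u$, the matrix $uG+H$ is a finite sum $\sum_{\zz} m_{\zz}\,\zz\zz\tp$ with integer vectors $\zz$ and integers $m_{\zz}\ge20$.
\end{lem}

\begin{proof}
Take a rational $\varepsilon>0$ for which $G-\varepsilon I$ is positive definite. Completing squares over $\QQ$ and clearing denominators gives $bG=b'I+\sum n_{\zz}\,\zz\zz\tp$, with positive integers $b,b',n_{\zz}$ and integer vectors $\zz$. Write $u=\ell b+\ell'$ with $0\le\ell'<b$, and put $K=\ell'G+H$. With $\ee_i$ the standard basis vectors,
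\begin{align*}
uG+H={}&\sum \ell n_{\zz}\,\zz\zz\tp
+\sum_{i<j}\sum_{\pm}\bigl(20+\max\{\pm K_{ij},0\}\bigr)(\ee_i\pm\ee_j)(\ee_i\pm\ee_j)\tp\\
&+\sum_i\Bigl(\ell b'+K_{ii}-\sum_{j\ne i}(40+|K_{ij}|)\Bigr)\ee_i\ee_i\tp .
\end{align*}
The entries of $K$ are bounded independently of $u$. So all coefficients are at least $20$ once $\ell$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}.]
Take $(G,\Theta)$ from Lemma \ref{lem:pair}. Let $v=2\det G$, choose a large $u\equiv1\pmod v$, and put $G'=uG+vG\Theta$. Then $G'$ is positive definite, $G'\equiv G\pmod 2$, and $(G',\Theta)$ is tame by Lemma \ref{lem:twist}. Write $G'=\sum m_{\zz}\,\zz\zz\tp$ as in Lemma \ref{lem:squares}.

Let $B$ be the $d\times n$ matrix which has, for each term of this sum, $\lceil m_{\zz}/2\rceil$ columns equal to $\zz$ and $\lfloor m_{\zz}/2\rfloor$ columns equal to $-\zz$. Then $BB\tp=G'$. So $B$ has rank $d$, and $n\ge 20d$. Give the columns of the first kind weight $\lfloor m_{\zz}/2\rfloor/\lceil m_{\zz}/2\rceil$, and give those of the second kind weight $1$. These weights lie in $[\frac9{10},1]$ and form a vector in $\ker B$. Let $\ww$ be obtained from this vector by clearing denominators.

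Choose $c>T$ so that $L=(\Theta-cI)(G')^{-1}$ is an integer matrix. Since $G'\Theta$ is symmetric, so is $L$. Define
\[
M=cI+B\tp LB.
\]
Then $MB\tp=cB\tp+B\tp LG'=B\tp\Theta$. Hence $M$ has characteristic polynomial $f$ on the column space of $B\tp$. On the orthogonal complement, which is $\ker B$, it acts as multiplication by $c$. This proves (i) and (ii).

The $i$-th entry of $B\jj$ is congruent modulo $2$ to $\sum_jB_{ij}^2=G'_{ii}$. If $f$ is a square modulo $2$, these numbers are even, and (iii) follows.
\end{proof}

\section{Graph spectra up to integer eigenvalues}

The solution of Hoffman's problem, in its strongest forms, is as follows.

\begin{thm}[Estes \cite{Es}; Bass, Estes and Guralnick \cite{BEG}; Salez \cite{Sa}]
Every totally real algebraic integer is an eigenvalue of some graph. The graph may be required to be regular, or it may be required to be a tree.
\end{thm}

This determines which irreducible polynomials divide the non-integral part of some graph. It leaves the following question open.

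\begin{quest}
Which polynomials are equal to the non-integral part of a graph?
\end{quest}

We answer it in a form that also controls the small integer eigenvalues.

\begin{thm}\label{thm:main}
Let $f\in\ZZ[x]$ be monic, and let $T$ be a positive integer. The following are equivalent:
\begin{enumerate}
\item[\rm (a)] there is a graph $X$ with $\phi_X=fg$, where all roots of $g$ are integers;
\item[\rm (b)] there is a connected graph $X$ with $\phi_X=fg$, where $g$ is $T$-remote;
\item[\rm (c)] all roots of $f$ are real, and in the factorization of $f$ modulo $2$ every irreducible factor of degree at least $2$ has even multiplicity.
\end{enumerate}
\end{thm}

The construction has two stages. We first turn the matrix of Theorem \ref{thm:matrix} into a simple graph, at the cost of translating the roots of $f$ by a large integer. This stage compares the spectra of $ZZ\tp$ and $Z\tp Z$ for an incidence matrix $Z$, as in the classical computation of the spectrum of a line graph. We then undo the translation by attaching auxiliary graphs. Formula \eqref{eq:schur}, which governs the second stage, also underlies the recursive constructions of trees in \cite{Cs,Sa}.

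\begin{prop}\label{prop:simple}
Let $f$ be a real-rooted polynomial of positive degree that is a square modulo $2$. For every $T$ there are an integer $s$ and a graph $Y$ such that
\[
\phi_Y(x+s)=f(x)g(x)
\]
with $g$ being $T$-remote, and such that $A_Y$ has an eigenvector whose entries are positive integers.
\end{prop}

\begin{proof}
Take $M$, $c$, $n$ and $\ww$ from Theorem \ref{thm:matrix}. We shall use the matrix
\[
C=M+\gamma\,\ww\ww\tp+\kappa I,
\]
where $\gamma>0$ is even and $\kappa\equiv c\pmod2$. Write $t_e=t_e(C)$, as in \eqref{eq:pairs}. By Theorem \ref{thm:matrix} (iii) we have $C\jj\equiv0\pmod2$, so every $t_{\{i\}}$ is even.

Let $w=\max_iw_i$, fix an even integer $r_0>\max_{i,j}|M_{ij}|$, and put $r=\gamma w^2+r_0$. Note that $r$ is even. For $i\ne j$ we have $0.81\gamma w^2-r_0<C_{ij}<r$. We can therefore fix $\gamma$ so large that
\begin{equation}\label{eq:window}
\tfrac23r<t_{\{i,j\}}<r\qquad(i\ne j).
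\end{equation}
Then we fix $\kappa$ so large that $t_{\{i\}}\ge r$ for all $i$ and $s:=\kappa-r>r+T$.

For $e\in\mathcal E_n$, put $k_e=|e|\,t_e-r$. If $|e|=1$, then $t_e$ is even and $0\le k_e<t_e$. If $|e|=2$, then $k_e$ is even, and \eqref{eq:window} gives $t_e/2<k_e<t_e$. In both cases Lemma \ref{lem:regular} provides a $k_e$-regular integral graph on a set $V_e$ of $t_e$ vertices. Form $Y$ from the disjoint union of these graphs by completely joining $V_e$ to $V_{e'}$ whenever $e\ne e'$ and $e\cap e'\ne\emptyset$.

Distinct members of $\mathcal E_n$ share at most one element. So the quotient matrix has entries $Q_{ee'}=|e\cap e'|\,t_{e'}-r\delta_{ee'}$. Let $Z$ be the matrix with columns $\zz_e$, and let $\Delta$ be the diagonal matrix with entries $t_e$. Then
\[
Q=Z\tp Z\Delta-rI,\qquad Z\Delta Z\tp=C.
\]
The spectrum of $Q$ is therefore that of $C-rI$, together with $\binom n2$ copies of $-r$. The eigenvalues of $C-rI$ are $\theta+s$ for the roots $\theta$ of $f$, together with $n-\deg f-1$ copies of $c+s$ and one copy of $c+s+\gamma\,\ww\tp\ww$.

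The remaining eigenvalues of $Y$ are the non-principal eigenvalues of the cells. They are integers, and by \eqref{eq:nonprincipal} they have absolute value at most $r$: we have $k_e<r$ when $|e|=2$, and $t_e-k_e=r$ when $|e|=1$.

After subtracting $s$, the spectrum of $Y$ thus consists of the roots of $f$, integers that are at least $c>T$, and integers that are at most $r-s<-T$. Finally, $QZ\tp\ww=Z\tp(C-rI)\ww$, so $Z\tp\ww$ is an eigenvector of $Q$ with positive integer entries. It lifts to the required eigenvector of $A_Y$.
\end{proof}

The next proposition translates the whole spectrum of a graph by an arbitrary integer, preserving multiplicities and creating only remote eigenvalues.

\begin{prop}\label{prop:shift}
Let $Y$ be a graph such that $A_Y$ has an eigenvector whose entries are positive integers. For every integer $s$ and every $T$ there is a connected graph $X$ with
\[
\phi_X(x)=\phi_Y(x+s)\,g(x),
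\]
where $g$ is $T$-remote.
\end{prop}

\begin{proof}
Let $Y$ have vertex set $\{1,\dots,N\}$, and let $\yy$ be the given eigenvector. Put $E=A_Y-sI$, so that $\phi_E(x)=\phi_Y(x+s)$. Write $E\yy=\mu\yy$ and $\nu=\yy\tp\yy$. Both $\mu$ and $\nu$ are integers.

\medskip
\noindent\emph{Step 1: choice of parameters.}
Fix a positive integer $k$ so large that
\[
\varepsilon=\frac{(1+1/k)^2-1}{\nu}<\frac1{(\jj\tp\yy)^{2}}.
\]
Then $I+\varepsilon\,\yy\yy\tp$ is dominant. Next fix an integer $a>T+|s|$, as in Lemma \ref{lem:gap}, so large that
\[
L=aI-E+\varepsilon(a-\mu)\,\yy\yy\tp\quad\text{and}\quad
L'=aI+E+\varepsilon(a+\mu)\,\yy\yy\tp
\]
are dominant. This is possible because $L/a$ and $L'/a$ tend to $I+\varepsilon\,\yy\yy\tp$ as $a\to\infty$.

For a positive integer $m$, put $p_m=\nu m(3a+s+2a\nu m)$. The polynomial
\begin{equation}\label{eq:F}
\begin{split}
F_m(x)&=(x+a)(x-2a-s)-2ap_m\\
&=(x+a+2a\nu m)(x-2a-s-2a\nu m)
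\end{split}
\end{equation}
is $T$-remote. For a positive integer $\ell$, set
\[
p=p_{k\ell},\qquad p^*=p_{(k+1)\ell},\qquad \delta=(p^*-p)/\nu\in\ZZ,
\]
and define the symmetric integer matrices
\begin{align*}
P&=p(aI-E)+\delta(a-\mu)\,\yy\yy\tp+s(2aI-E),\\
P'&=p(aI+E)+\delta(a+\mu)\,\yy\yy\tp.
\end{align*}
As $\ell\to\infty$ we have $p\to\infty$ and $\delta/p\to\varepsilon$. Hence $P/p\to L$ and $P'/p\to L'$, and all the integers $t_e(P)$ and $t_e(P')$ tend to infinity. Fix $\ell$ so that they are all positive and large enough for Lemma \ref{lem:gap} to apply.

\medskip
\noindent\emph{Step 2: the graph.}
Put $D(x)=(x-2a)(x+a)$. To each $e\in\mathcal E_N$ we attach two graphs $H_e$ and $H'_e$, as in \eqref{eq:schur}.

Let $H_e$ be a $2a$-regular graph on $t_e(P)$ vertices with $T$-remote characteristic polynomial, and mark all its vertices. Its function $r(x)$ in \eqref{eq:schur} is
\[
\frac{t_e(P)}{x-2a}=t_e(P)\,\frac{x+a}{D(x)}.
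\]

Let $R_e$ be an $a$-regular graph on $t_e(P')$ vertices with $T$-remote characteristic polynomial. Let $H'_e$ be the graph with adjacency matrix $A_{K_3}\otimes A_{R_e}$, and mark the vertices lying over one fixed vertex of $K_3$. Each eigenvalue $\lambda$ of $R_e$ gives the eigenvalues $2\lambda,-\lambda,-\lambda$ of $H'_e$. So $\phi_{H'_e}$ is $T$-remote and is divisible by $D$. On $\mathbb R^3\otimes\jj$ the adjacency matrix of $H'_e$ acts as $aA_{K_3}$. Its function $r(x)$ is therefore
\[
t_e(P')\Bigl(\frac{1/3}{x-2a}+\frac{2/3}{x+a}\Bigr)=t_e(P')\,\frac{x-a}{D(x)}.
\]

Let $X$ be the graph obtained from $Y$ by joining the marked vertices of $H_e$ and $H'_e$ to the vertices of $e$, for all $e\in\mathcal E_N$. Every new vertex is marked or has a marked neighbour, and any two vertices of $Y$ have a common neighbour. So $X$ is connected.

\medskip
\noindent\emph{Step 3: the spectrum.}
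By \eqref{eq:schur} and \eqref{eq:pairs},
\begin{equation}\label{eq:phiX}
\phi_X(x)=\frac{\prod_{e}\phi_{H_e}(x)\,\phi_{H'_e}(x)}{D(x)^N}\,\det\Psi(x),
\end{equation}
where
\[
\Psi(x)=D(x)\bigl((x-s)I-E\bigr)-(x+a)P-(x-a)P'.
\]
There are at least $N$ graphs $H'_e$, so the fraction in \eqref{eq:phiX} is a $T$-remote polynomial.

Choose an orthogonal basis of eigenvectors of $E$ that contains $\yy$. On a basis vector with eigenvalue $\lambda$, the matrices $P$ and $P'$ act as $q(a-\lambda)+s(2a-\lambda)$ and $q(a+\lambda)$, respectively. Here $q=p^*$ for $\yy$, and $q=p$ for the other basis vectors. We have the identities
\begin{align*}
D(x)(x-s-\lambda)-s(x+a)(2a-\lambda)&=(x-\lambda)(x+a)(x-2a-s),\\
(x+a)(a-\lambda)+(x-a)(a+\lambda)&=2a(x-\lambda).
\end{align*}
So $\Psi(x)$ acts on this basis vector as
\[
(x-\lambda)\bigl((x+a)(x-2a-s)-2aq\bigr).
\]
By \eqref{eq:F}, it follows that
\[
\det\Psi(x)=\phi_E(x)\,F_{k\ell}(x)^{N-1}\,F_{(k+1)\ell}(x).
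\]
Substituting this in \eqref{eq:phiX} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
Clearly (b) implies (a).

Assume (a). The roots of $f$ are real because $A_X$ is symmetric. Modulo $2$, the matrix $A_X$ agrees with a skew-symmetric integer matrix, so its principal minors of odd order are even. Thus $\phi_X(x)\equiv x^{\epsilon}h(x^2)\equiv x^\epsilon h(x)^2\pmod 2$ for some $h\in\ZZ[x]$ and $\epsilon\in\{0,1\}$. Since $g$ contributes only linear factors modulo $2$, we obtain (c).

Assume (c). Choose an even integer $a_0>T$ and an odd integer $a_1>T$. For suitable $m_0,m_1\in\{1,2\}$, the real-rooted polynomial
\[
f_1(x)=f(x)(x-a_0)^{m_0}(x-a_1)^{m_1}
\]
is a square modulo $2$. Apply Proposition \ref{prop:simple} to $f_1$, and apply Proposition \ref{prop:shift} to the resulting $Y$ and $s$. This gives a connected graph whose characteristic polynomial is $f_1$ times a $T$-remote polynomial, which proves (b).
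\end{proof}

When $f$ has no rational root, Theorem \ref{thm:main} says that $f$ is the non-integral part of a graph exactly when (c) holds. We record the case of a single number.

\begin{cor}\label{cor:single}
Let $\theta$ be an irrational totally real algebraic integer with minimal polynomial $h$. There is a connected graph whose irrational eigenvalues are exactly the conjugates of $\theta$, each with multiplicity $2$. Multiplicity $1$ can be achieved if and only if every non-linear irreducible factor of $h$ modulo $2$ has even multiplicity.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $h^2$ and to $h$.
\end{proof}

For instance, no graph has non-integral part $x^2+x-1$, while the pentagon has non-integral part $(x^2+x-1)^2$. If we prescribe the spectrum only in a bounded interval, the obstruction disappears.

\begin{cor}\label{cor:window}
Let $f$ be real-rooted, with all its roots in $[-T,T]$. There is a connected graph whose eigenvalues in $[-T,T]$ are exactly the roots of $f$, counted with multiplicity. If the roots of $f$ are integers, the graph can be taken to be integral.
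\end{cor}

\begin{proof}
If the roots are integers, then $f$ satisfies (c), and we use Theorem \ref{thm:main} directly. In general, let $d=\deg f$ and put
\[
h(x)=\prod_{i=1}^d(x-2Ni)+f(x)-x^d
\]
for a large integer $N$. Then $h\equiv f\pmod 2$. As $N\to\infty$, the polynomial $N^{-d}h(Nx)$ tends to $\prod_{i}(x-2i)$, which has simple positive roots. So, for large $N$, all roots of $h$ are real and greater than $T$. Now apply Theorem \ref{thm:main} to $fh$, which is a square modulo $2$.
\end{proof}

\section{Splitting fields of Cayley graphs}

The \emph{splitting field} of a graph is the field generated over $\QQ$ by its eigenvalues. It is always a totally real Galois extension of $\QQ$. For Cayley graphs of abelian groups it is an abelian extension, since the eigenvalues are sums of roots of unity; the circulant case is studied in \cite{Mo}. The groups for which it always equals $\QQ$ are given by the following classification.

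\begin{thm}[Ahmady, Bell and Mohar \cite{ABM}; Abdollahi and Jazaeri \cite{AJ}]
All Cayley graphs of a finite group are integral if and only if the group is isomorphic to $\ZZ_2^n\times\ZZ_3^m$, $\ZZ_2^n\times\ZZ_4^m$ or $Q_8\times\ZZ_2^n$ for some $m,n\ge0$, or to $S_3$, or to the dicyclic group of order $12$.
\end{thm}

The $2$-groups on this list have exponent dividing $4$. We show that groups of such exponent already give every possible splitting field.

\begin{thm}\label{thm:cayley}
Let $f$ be real-rooted of positive degree. There are an integer $b\ge0$ and a connected Cayley graph, on a group of exponent dividing $4$, whose irrational eigenvalues form the set
\[
\{2^b\theta : f(\theta)=0,\ \theta\notin\QQ\}.
\]
\end{thm}

\begin{proof}
Take $M$ from Theorem \ref{thm:matrix}. After adding zero rows and columns, we may assume that its size is $n=2^m$ with $m\ge1$. Its irrational eigenvalues are the irrational roots of $f$. Put
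\[
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and let $\mathcal B$ be the set of the $4^m$ Kronecker products of $m$ matrices from $\{I,\sigma,\tau,\sigma\tau\}$. The members of $\mathcal B$ are orthogonal matrices, and each is symmetric or skew-symmetric. They satisfy $\tr(g\tp g')=n\delta_{gg'}$, so they form a basis of the space of $n\times n$ matrices.

The set $G=\pm\mathcal B$ is a group of order $2\cdot4^m$ and exponent $4$, and $G/\{\pm I\}\cong\ZZ_2^{2m}$. Thus $G$ has $4^m$ linear characters with values $\pm1$. Its defining representation is irreducible because $\mathcal B$ spans all matrices. Since $4^m+n^2=|G|$, there are no other irreducible representations.

In the expansion $nM=\sum_{g\in\mathcal B}\tr(g\tp M)\,g$, only symmetric $g$ occur. Absorbing signs, we obtain
\[
nM=w_1g_1+\dots+w_kg_k,
\]
where $k\ge1$, the $w_i$ are positive integers, and the $g_i$ are distinct elements of $G$ with $g_i^2=I$.

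Let $U$ be an elementary abelian $2$-group of order greater than $\max_iw_i$. For each $i$, choose a set $S_i$ of $w_i$ non-identity elements of $U$. In $\Gamma=G\times U^k$, let
\[
S=\bigcup_{i=1}^k\bigl\{(g_i,u_1,\dots,u_k): u_i\in S_i,\ u_j\in U\text{ for }j\ne i\bigr\}.
\]
Every element of $S$ has order $2$. An irreducible representation of $\Gamma$ has the form $\rho\otimes\chi_1\otimes\dots\otimes\chi_k$, where $\rho$ is an irreducible representation of $G$ and the $\chi_j$ are characters of $U$. It sends $S$ to
\[
\sum_{i=1}^k\chi_i(S_i)\prod_{j\ne i}\chi_j(U)\cdot\rho(g_i).
\]

Recall that $\chi_j(U)=0$ for non-trivial $\chi_j$. If two or more of the $\chi_j$ are non-trivial, the sum is therefore zero. If only $\chi_i$ is non-trivial, the sum is an integer multiple of $\rho(g_i)$, whose eigenvalues are $\pm1$. If all the $\chi_j$ are trivial, the sum is $|U|^{k-1}\sum_iw_i\rho(g_i)$. This is an integer when $\rho$ is linear, and it equals $n|U|^{k-1}M$ when $\rho$ is the defining representation.

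Hence $\Cayley(\Gamma,S)$ has the required irrational eigenvalues, with $2^b=n|U|^{k-1}$. It is a disjoint union of copies of the connected graph $\Cayley(\langle S\rangle,S)$, which has the same set of eigenvalues.
\end{proof}

\begin{cor}
A number field is the splitting field of a Cayley graph if and only if it is a totally real Galois extension of $\QQ$.
\end{cor}

\begin{proof}
Necessity was noted above. Conversely, a totally real Galois extension is generated by an algebraic integer. Apply Theorem \ref{thm:cayley} to its minimal polynomial.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} describes spectra and does not list the graphs with a given non-integral part, so the structural problem of Harary and Schwenk remains open. We also do not know which non-integral parts occur for trees or for regular graphs, or whether the factor $2^b$ in Theorem \ref{thm:cayley} can be removed by using other groups.
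\end{rem}

\end{document}
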